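\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\jp}{\mathbf{j}_{\mathrm{p}}}
\newcommand{\TW}{T_{\mathrm{W}}}
\newcommand{\Tp}{T_{\mathrm{p}}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{A short proof of mixed-state $N$-representability for a given
density and paramagnetic current}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A density and a paramagnetic current density are called
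$N$-representable if some state of $N$ fermions has both. Tellgren,
Kvaal, and Helgaker proved that a mixed state with this property
exists whenever the density and the velocity field satisfy certain
integrability conditions, and they bounded its kinetic energy. We give
a shorter proof, covering both the global and the local form of their
theorem. The one-particle density matrix is obtained by sliding a small
box through space, with one orbital for each position of the box. The
current is correct because the box is symmetric. The Pauli principle
follows from a single Cauchy--Schwarz inequality, once the box is too
small to contain more than one electron. The kinetic energy is found
exactly and lies below the original bound.
\end{abstract}

\maketitle

\section{Introduction}

To formulate a variation principle in terms of reduced quantities, one
needs to know which values of these quantities come from a state of $N$
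fermions. This is the $N$-representability problem~\cite{Coleman}. For
the density $\rho$ alone, it is solved by a Slater determinant of
equidensity orbitals~\cite{Harriman,Lieb}. Such orbitals have a
curl-free velocity field, so something more is needed when a general
paramagnetic current density $\jp=\rho\bv$ is prescribed as well.
Tellgren, Kvaal, and Helgaker (TKH) showed that mixed states suffice
for every $N$, under integrability conditions on $\rho$, $\bv$, and
their first derivatives~\cite{TKH}.

The purpose of this note is to prove their theorem more simply. We take
the one-particle reduced density matrix (1-rdm) to be
$\int|\phi_\bu\rangle\langle\phi_\bu|\dd\bu$, where
\begin{equation}
 \phi_\bu(\br)=\sqrt{\rho(\br)}\;g(\br-\bu)\,
 \rme^{\rmi(\br-\bu)\cdot\bv(\br)}
 \label{eq:orbital}
\end{equation}
and $g$ is the ground state of a small cubic box. The verification
consists of one application of the Cauchy--Schwarz inequality and one
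differentiation.

We know of two earlier proofs. The closer one is that of TKH, who
average two density matrices built from sliding Gaussians with the
phases $2\br\cdot\bv(\br)$ and $-2\bu\cdot\bv(\br)$. Each matrix
carries an unwanted current, and the two unwanted currents cancel. The
occupation numbers are controlled by an $L^q$ norm of $\rho$, and the
diagonals of the kernels are interpreted by means of maximal functions.
We keep their idea of a factorized matrix with a sliding window, but
average the two \emph{phases} instead of the two matrices. No unwanted
current then arises. A window of compact support removes the $L^q$
estimate, and a short Hilbert-space argument replaces the maximal
functions.

The second proof is due to Csirik, Laestadius, and Tellgren~\cite{CLT}.
Extending a method of Lewin, Lieb, and Seiringer~\cite{LLS}, they
superpose moving Fermi seas of different densities and velocities. This
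more elaborate construction gives a bound of Thomas--Fermi type, under
a weaker global condition on $\nabla\bv$ than that of TKH. We do not
recover that refinement.

Among related results, Lieb and Schrader~\cite{LS} obtain a single
Slater determinant for $N\geq4$ under different assumptions, and
Ref.~\cite{CLPT} treats electrons coupled to photons under the same
weighted Sobolev condition as in Theorem~\ref{thm:global} below. In the
absence of currents, compactly supported sliding windows multiplied by
$\sqrt\rho$ were used by Lewin~\cite{Lewin}, building on work of
Bindini and De Pascale~\cite{BDP}.

Section~\ref{sec:background} fixes the notation and recalls the
statement to be proved. Section~\ref{sec:factors} records two standard
facts about density matrices, whose short proofs are included in the
Appendix. The construction is carried out in Section~\ref{sec:main} and
discussed in Section~\ref{sec:discussion}. No result of
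Ref.~\cite{TKH} is used.

\section{Background}
\label{sec:background}

In current-density functional theory~\cite{VR}, the energy is minimized
over pairs $(\rho,\jp)$. Throughout, $\rho\geq0$ is a function on
$\RR^3$ with $\int\rho\dd\br=N$, and
\begin{equation}
 \jp=\rho\bv=\tfrac12\rho\bk
\end{equation}
for a measurable real vector field $\bv$. The field $\bk=2\bv$ is the
variable of Ref.~\cite{TKH}. We write
$|\nabla\bv|^2=\sum_{\alpha,\beta}(\partial_\alpha v_\beta)^2$ and
\begin{equation}
 \TW=\frac12\int|\nabla\sqrt\rho|^2\dd\br,\qquad
 \Tp=\frac12\int\rho|\bv|^2\dd\br .
\end{equation}

The theorem of TKH has two forms (Theorems IV.2 and IV.3 in the arXiv
version). In the global form, one assumes that
$\sqrt\rho\in H^1(\RR^3)$ and that $\rho|\bk|^2$ and
$(1+r^2)\rho|\nabla\bk|^2$ are integrable. The conclusion is that there
are constants $\lambda,\mu$ and a 1-rdm $D$ with density $\rho$,
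current $\jp$, and canonical kinetic energy
\begin{align}
 T[D]\leq{}&\TW+4\Tp+\tfrac12(\lambda+\mu)N\notag\\
 &+\int\rho\Bigl(\tfrac34r^2+\tfrac1{32\mu}\Bigr)|\nabla\bk|^2\dd\br .
 \label{eq:TKH}
\end{align}
In the local form, one assumes that $\rho\in L^q(\RR^3)$ for some $q>1$
and that $|\nabla\rho|^2/\rho$, $\rho|\bk|^2$, and
$(1+r^2)\rho|\nabla\bk|^2$ are locally integrable. The pair
$(\rho,\jp)$ is then represented by a 1-rdm with locally finite kinetic
energy.

As in Ref.~\cite{TKH}, derivatives are taken in the weak sense. A
hypothesis on $\nabla f$ thus includes the assumption that $f$ is
weakly differentiable, that is, $f\in W^{1,1}_\loc$. We need the two
usual rules for such functions (Ref.~\cite{GT}, Secs.~7.3 and 7.4). The
chain rule holds for $\Phi(f)$ if $f$ is real and $\Phi$ is $C^1$ with
bounded derivative. The product rule holds for $fh$ if $fh$ and
$f\nabla h+h\nabla f$ are locally integrable.

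\section{Factors of density matrices}
\label{sec:factors}

We call $F\in L^2(\RR^3\times Z)$ a \emph{factor} of the operator $D$
on $L^2(\RR^3)$ with kernel
\begin{equation}
 D(\br,\bs)=\int_Z F(\br,z)F^*(\bs,z)\dd z .
\end{equation}
The label $z$ may have both continuous and discrete components, the
latter being summed over. By Fubini's theorem,
\begin{equation}
 \langle\psi,D\psi\rangle
 =\int_Z|\langle\psi,F(\cdot,z)\rangle|^2\dd z\geq0 ,
 \label{eq:form}
\end{equation}
and summation over an orthonormal basis gives $\tr D=\|F\|_2^2$.

The factor has \emph{locally finite kinetic energy} if its weak
gradient with respect to $\br$ belongs to $L^2(K\times Z)$ for every
compact $K\subset\RR^3$. Its density, current density, and
kinetic-energy density are
\begin{gather}
 \rho_F=\int_Z|F|^2\dd z,\qquad
 \mathbf j_F=\Im\int_Z F^*\nabla F\dd z,\notag\\
 \tau_F=\frac12\int_Z|\nabla F|^2\dd z,
 \label{eq:densities}
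\end{gather}
the last two being defined when the kinetic energy is locally finite.

For a mixed $N$-electron state
$\Gamma=\sum_ip_i|\Psi_i\rangle\langle\Psi_i|$, take
$F=\sqrt{Np_i}\,\Psi_i$, where $z$ collects the index $i$, the spins,
and the positions $\br_2,\dots,\br_N$. Then $D$ is the spin-summed
1-rdm of $\Gamma$, and Eq.~\eqref{eq:densities} is the usual definition
of the three densities of $\Gamma$. The first lemma allows us to
compute them from any other factor.

\begin{lemma}\label{lem:factor}
Two factors of the same operator $D$ have the same density almost
everywhere. If one of them has locally finite kinetic energy, then so
does the other, and their current and kinetic-energy densities agree
almost everywhere.
\end{lemma}

We may therefore write $\rho_D$, $\mathbf j_D$, $\tau_D$, and
$T[D]=\int\tau_D\dd\br$. When $T[D]$ is finite, $\nabla F$ is a factor
of the kernel $\nabla_\br\cdot\nabla_\bs D$, so that
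$T[D]=\frac12\tr(\nabla_\br\cdot\nabla_\bs D)$, as in Ref.~\cite{TKH}.

The second lemma is Coleman's criterion~\cite{Coleman}.

\begin{lemma}\label{lem:coleman}
If $0\leq D\leq1$ and $\tr D=N$ is a positive integer, then $D$ is the
1-rdm of a mixed $N$-electron state.
\end{lemma}

\section{A reduced density matrix from a sliding box}
\label{sec:main}

\subsection{The orbitals $\phi_\bu$}

For $\ell>0$, let $C=[-\ell/2,\ell/2]^3$ and
\begin{equation}
 g(\by)=\prod_{\alpha=1}^3\sqrt{\frac2\ell}\,
 \cos\frac{\pi y_\alpha}{\ell}\quad\text{for }\by\in C,
\end{equation}
with $g=0$ outside $C$. This function is real, even, bounded, and
Lipschitz continuous, and
\begin{equation}
 \int g^2\dd\by=1,\qquad
 \int y_\alpha y_\beta\,g^2\dd\by=\sigma^2\delta_{\alpha\beta}.
 \label{eq:moments}
\end{equation}
The constants are the familiar ones for a particle in a box:
\begin{equation}
 \sigma^2=\Bigl(\frac1{12}-\frac1{2\pi^2}\Bigr)\ell^2,\qquad
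 \|\nabla g\|_2^2=\frac{3\pi^2}{\ell^2}.
\end{equation}
With $\phi_\bu$ as in Eq.~\eqref{eq:orbital}, we define $D$ by the
factor $F(\br,\bu)=\phi_\bu(\br)$, that is,
\begin{equation}
 D(\br,\bs)=\int_{\RR^3}\phi_\bu(\br)\phi_\bu^*(\bs)\dd\bu .
 \label{eq:D}
\end{equation}

\subsection{The density and occupation numbers of $D$}

The occupation numbers turn out to be bounded by the largest number of
electrons in a translate of the box,
\begin{equation}
 m(\ell)=\sup_{\bu}\int_{\bu+C}\rho\dd\br .
\end{equation}

\begin{theorem}\label{thm:pauli}
The operator $D$ has density $\rho$ and trace $N$, and
$0\leq D\leq m(\ell)$. For all sufficiently small $\ell$, we have
$m(\ell)\leq1$, so that $D$ is the 1-rdm of a mixed $N$-electron state.
\end{theorem}

\begin{proof}
Since $g$ is normalized, $\int|\phi_\bu(\br)|^2\dd\bu=\rho(\br)$. Hence
$F$ is square integrable, $\rho_D=\rho$, and $\tr D=N$. As $\phi_\bu$
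vanishes outside $\bu+C$, the Cauchy--Schwarz inequality gives
\begin{equation}
 |\langle\psi,\phi_\bu\rangle|^2
 \leq\int_{\bu+C}\!\rho\dd\br\int g(\br-\bu)^2|\psi(\br)|^2\dd\br
\end{equation}
for every $\psi\in L^2(\RR^3)$. The first integral is at most
$m(\ell)$. Integrating over $\bu$ and using Eq.~\eqref{eq:form}, we get
$0\leq\langle\psi,D\psi\rangle\leq m(\ell)\|\psi\|_2^2$. Finally,
$m(\ell)\to0$ as $\ell\to0$ by absolute continuity of the integral of
$\rho\in L^1(\RR^3)$, and Lemma~\ref{lem:coleman} applies once
$m(\ell)\leq1$.
\end{proof}

\subsection{The current and kinetic energy of $D$}
\label{sec:kinetic}

Assume now that
\begin{equation}
 \sqrt\rho\in H^1_\loc,\qquad
 \rho\,\bigl(|\bv|^2+|\nabla\bv|^2\bigr)\in L^1_\loc .
 \label{eq:local}
\end{equation}
Put $\by=\br-\bu$. In the formulas below, $g$ and its derivatives are
evaluated at $\by$, while $\rho$, $\bv$, and their derivatives are
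evaluated at $\br$. Differentiation of Eq.~\eqref{eq:orbital} at fixed
$\bu$ gives
\begin{align}
 \partial_\alpha\phi_\bu=\rme^{\rmi\by\cdot\bv}\Bigl[\,
 &g\,\partial_\alpha\sqrt\rho+\sqrt\rho\,\partial_\alpha g\notag\\
 &+\rmi\sqrt\rho\,g\,
 \bigl(v_\alpha+\by\cdot\partial_\alpha\bv\bigr)\Bigr].
 \label{eq:gradient}
\end{align}
This holds in the weak sense by the rules of
Section~\ref{sec:background}: the function $g\,\rme^{\rmi\by\cdot\bv}$
is bounded and weakly differentiable in $\br$, and every term on the
right is locally integrable by Eq.~\eqref{eq:local}.

We insert Eq.~\eqref{eq:gradient} into Eq.~\eqref{eq:densities}. At
fixed $\br$, the integral over $\bu$ is an integral over $\by$, and all
terms that are odd in $\by$ drop out. In $|\partial_\alpha\phi_\bu|^2$,
these are the two cross terms, which contain $g\,\partial_\alpha g$ and
$\by g^2$. With Eq.~\eqref{eq:moments}, the four remaining squares give
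\begin{equation}
 2\tau_D=|\nabla\sqrt\rho|^2+\|\nabla g\|_2^2\,\rho
 +\rho|\bv|^2+\sigma^2\rho|\nabla\bv|^2 .
 \label{eq:tau}
\end{equation}
The right-hand side is locally integrable, so the kinetic energy is
locally finite. The current is therefore defined, and it is
\begin{equation}
 j_{D,\alpha}
 =\rho\int g^2\,\bigl(v_\alpha+\by\cdot\partial_\alpha\bv\bigr)\dd\by
 =\rho\,v_\alpha .
 \label{eq:current}
\end{equation}
Integrating Eq.~\eqref{eq:tau} over $\br$, and recalling
Theorem~\ref{thm:pauli} and Lemma~\ref{lem:factor}, we arrive at the
main result.

\begin{theorem}\label{thm:global}
Suppose that $\sqrt\rho\in H^1(\RR^3)$ and
$\rho\,(|\bv|^2+|\nabla\bv|^2)\in L^1(\RR^3)$, and choose $\ell$ so
small that $m(\ell)\leq1$. Then $D$ is the 1-rdm of a mixed
$N$-electron state. Every state with this 1-rdm has density $\rho$,
paramagnetic current density $\rho\bv$, and kinetic energy
\begin{equation}
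 T[D]=\TW+\Tp+\frac{3\pi^2N}{2\ell^2}
 +\frac{\sigma^2}2\int\rho|\nabla\bv|^2\dd\br .
 \label{eq:energy}
\end{equation}
\end{theorem}

The hypotheses follow from those of the global theorem of TKH. With
$\lambda=3\pi^2/\ell^2$ and $\mu=1/(4\sigma^2)$, Eq.~\eqref{eq:energy}
reads
\begin{equation}
 T[D]=\TW+\Tp+\tfrac12\lambda N
 +\frac1{32\mu}\int\rho|\nabla\bk|^2\dd\br ,
\end{equation}
which implies Eq.~\eqref{eq:TKH} term by term.

\subsection{Local integrability conditions}

Equations~\eqref{eq:tau} and \eqref{eq:current} were derived from local
assumptions, so the same matrix also settles the local case.

\begin{theorem}\label{thm:local}
Suppose that $|\nabla\rho|^2/\rho$, $\rho|\bv|^2$, and
$\rho|\nabla\bv|^2$ are locally integrable, and choose $\ell$ so small
that $m(\ell)\leq1$. Then $D$ is the 1-rdm of a mixed $N$-electron
state. Every state with this 1-rdm has locally finite kinetic energy,
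density $\rho$, and paramagnetic current density $\rho\bv$.
\end{theorem}

\begin{proof}
We need only check that $\sqrt\rho\in H^1_\loc$. The quotient
$|\nabla\rho|^2/\rho$ is read as zero on the set where $\rho=0$, on
which $\nabla\rho=0$ almost everywhere. By the chain rule,
$\nabla\sqrt{\rho+\epsilon}=\nabla\rho/(2\sqrt{\rho+\epsilon})$ for
$\epsilon>0$. As $\epsilon\to0$, this gradient converges in $L^2_\loc$
by dominated convergence, while $\sqrt{\rho+\epsilon}\to\sqrt\rho$
uniformly.
\end{proof}

This is the local theorem of TKH, without the assumption $\rho\in L^q$.

\section{Discussion}
\label{sec:discussion}

Both forms of the TKH theorem have been obtained from the single family
of orbitals in Eq.~\eqref{eq:orbital}. Because the phase of each
orbital is measured from the center of its own box, the construction
has no preferred origin, and the weight $r^2$ of Eq.~\eqref{eq:TKH}
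never appears. That this weight is dispensable was already known from
Ref.~\cite{CLT}. Our conditions are sufficient ones, and we make no
claim to characterize the representable pairs.

The size of the box can be made explicit. In the setting of
Theorem~\ref{thm:global}, $\rho\in L^3$ by the Sobolev inequality, and
$m(\ell)\leq\|\rho\|_3\,\ell^2$ by the H\"older inequality. Write the
last two terms of Eq.~\eqref{eq:energy} as $a\ell^{-2}+b\ell^2$ and
choose $\ell^{-2}=\|\rho\|_3+\sqrt{b/a}$. Their sum is then at most
$a\|\rho\|_3+2\sqrt{ab}$. Since
$4ab=\frac14(\pi^2-6)N\int\rho|\nabla\bv|^2\dd\br$ and $\pi^2<10$, we
obtain the orbital-free bound
\begin{align}
 T[D]\leq{}&\TW+\Tp+\tfrac32\pi^2N\|\rho\|_3\notag\\
 &+\Bigl(N\int\rho|\nabla\bv|^2\dd\br\Bigr)^{1/2}.
\end{align}

Although the constants in Eq.~\eqref{eq:TKH} are unspecified, the
construction of TKH allows any
$\lambda,\mu\geq\frac{2p}\pi(\frac14N\|\rho\|_q)^{2p/3}$, where
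$1/p+1/q=1$. This range can also be retained. The calculation in
Section~\ref{sec:kinetic} applies unchanged to the normalized window
$g\propto\rme^{-(\lambda+\mu)y^2}$. For this window,
$|D(\br,\bs)|^2\leq\rho(\br)\rho(\bs)\rme^{-(\lambda+\mu)|\br-\bs|^2}$,
and the H\"older inequality gives
\begin{equation}
 \tr D^2\leq N\|\rho\|_q
 \Bigl(\frac{\pi}{p(\lambda+\mu)}\Bigr)^{3/(2p)}\leq4 .
\end{equation}
Hence $D\leq2$, which is the condition that TKH impose on a spin-summed
1-rdm. The kinetic energy is
\begin{equation}
 \TW+\Tp+\tfrac32(\lambda+\mu)N
 +\frac{\int\rho|\nabla\bk|^2\dd\br}{32(\lambda+\mu)} .
\end{equation}
The term $\frac32(\lambda+\mu)N$ is present for the TKH matrix too,
since a factor $\rme^{-\lambda|\br-\bs|^2}$ in the kernel contributes
$3\lambda\rho$ to $\tau$. (The arXiv version of Ref.~\cite{TKH} has
$\lambda\rho$, which does not affect the validity of its theorem.)

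Lastly, integrality of $N$ enters only through
Lemma~\ref{lem:coleman}, so the matrix $D$ is equally available for
fractional particle numbers. As the box construction gives $D\leq1$,
spin-resolved densities and currents are represented by applying it to
each spin component separately.

\appendix

\section{Proofs of the lemmas in Section~\ref{sec:factors}}

\subsection{Proof of Lemma~\ref{lem:factor}}

We use the well-known principle that two decompositions of a density
matrix are related by an isometry; see Ref.~\cite{HJW} for the
finite-dimensional case.

\begin{proof}
Regard the two factors as functions $F(\br)$ and $F'(\br)$ with values
in $L^2(Z)$ and $L^2(Z')$. For $f\in L^2(\RR^3)$, put
$Af=\int f(\br)F(\br)\dd\br$, and define $A'$ likewise. By
Eq.~\eqref{eq:form},
\begin{equation}
 \|Af\|^2=\langle f^*,Df^*\rangle=\|A'f\|^2 .
\end{equation}
Thus $Af\mapsto A'f$ extends to a linear isometry $W$ on the closure of
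the range of $A$. We set $W=0$ on the orthogonal complement. Then
$WA=A'$ and $W^\dagger WA=A$. Since $f$ is arbitrary, this means that
\begin{equation}
 WF(\br)=F'(\br),\qquad W^\dagger WF(\br)=F(\br)
\end{equation}
for almost all $\br$, whence $\rho_{F'}=\rho_F$.

A bounded operator that does not depend on $\br$ commutes with
integration against test functions, and hence with weak
differentiation. If $F$ has locally finite kinetic energy, then so does
$F'$, with $\partial_\alpha F'=W\partial_\alpha F$ and
$W^\dagger W\partial_\alpha F=\partial_\alpha F$. All inner products
among $F(\br)$ and the $\partial_\alpha F(\br)$ are therefore equal to
their primed counterparts. These inner products determine the
quantities in Eq.~\eqref{eq:densities}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:coleman}}

The argument is the systematic sampling of Madow~\cite{Madow}.

\begin{proof}
Write $D=\sum_kn_k|\varphi_k\rangle\langle\varphi_k|$ with orthonormal
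$\varphi_k$ and $0<n_k\leq1$. Divide $[0,N)$ into consecutive half-open
intervals $I_k$ of lengths $n_k$. For $t\in[0,1)$, the points
$t,t+1,\dots,t+N-1$ lie in $N$ different intervals. Let $\Phi_t$ be the
Slater determinant of the corresponding orbitals, all with spin up. The
orbital $\varphi_k$ occurs in $\Phi_t$ for a set of $t$ of measure
$n_k$. Hence $\Gamma=\int_0^1|\Phi_t\rangle\langle\Phi_t|\dd t$, which
is a countable convex combination of determinants, has the 1-rdm $D$.
\end{proof}

\end{document}
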